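\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\arsinh{arsinh}
\DeclareMathOperator\arcosh{arcosh}

\begin{document}

\title{A short proof of the optimal inequalities \\ between distances in convex projective domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex lift of a proper convex projective domain induces a centro-affine Riemannian metric, the best known example being the Blaschke metric. Hildebrand found the optimal bounds on the Riemannian length of a line segment in terms of its Hilbert length and a bound on the cubic form, by solving optimal control problems with explicit Bellman functions. We give an elementary proof of these bounds, including their strictness and optimality. It rests on a cross-ratio $z$ which satisfies the equation $z' = p(1+z) + z/p$ along the segment. Once the segment has been cut at a suitable point, each bound follows by minimizing or maximizing the right-hand side over the number $p$. We also show that the bounds are optimal in every dimension.
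\end{abstract}

Keywords: Hilbert distance, centro-affine metric, Blaschke metric, cubic form, cross-ratio

MSC 2020: 53A15, 52A38

\section{Introduction}

Distances in a proper convex domain $\Omega \subset \mathbb RP^n$ can be measured in two rather different ways. The first uses only the boundary. If the line through two distinct points $a,b \in \Omega$ meets $\partial\Omega$ in $a',b'$, in the order $a',a,b,b'$, then the \emph{Hilbert distance} is
\[ d^H(a,b) = \frac12\log\frac{|a'b|\cdot|ab'|}{|a'a|\cdot|bb'|},
\]
with lengths taken in an affine chart in which $\Omega$ is bounded.

The second way depends on a choice. Let $K_\Omega \subset \mathbb R^{n+1}$ be a closed convex cone over $\overline\Omega$. A \emph{lift} is a map $f$ from $\Omega$ to the interior of $K_\Omega$ which sends each point to a vector on the ray over it. If $f$ is of class $C^2$ and $D$ is the flat connection of $\mathbb R^{n+1}$, then the decomposition
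\begin{equation} \label{structure}
D_Xf_*Y = f_*(\nabla_XY) + h(X,Y)f
\end{equation}
defines a connection $\nabla$ and a symmetric form $h$ on $\Omega$ \cite{NS}. We call $f$ \emph{non-degenerate convex} if $h$ is positive definite. Then $h$ is the \emph{centro-affine metric}. We write $d^R(a,b)$ for its geodesic distance and $l^R(a,b)$ for the length of the line segment $[a,b]$ in this metric. The lift is \emph{asymptotic} to $\partial K_\Omega$ if $\|f(a)\| \to \infty$ as $a \to \partial\Omega$. A lift of class $C^3$ has a \emph{cubic form} $C = \nabla h$, on which we shall impose the condition
\begin{equation} \label{Cbound}
C(X,X,X) \leq 2\gamma\,h(X,X)^{3/2} \qquad \mbox{for all tangent vectors } X.
\end{equation}

The principal example is the hyperbolic affine sphere asymptotic to $\partial K_\Omega$. Its centro-affine metric is the \emph{Blaschke metric}, with distance $d^B$, and its cubic form satisfies \eqref{Cbound} with $\gamma = (n-1)/\sqrt n$ \cite{Hil13}.

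Benoist and Hulin \cite{BH} showed that $d^B$ and $d^H$ are bi-Lipschitz equivalent, with constants depending only on $n$. Tholozan \cite{Tho} obtained the additive estimate $d^B < d^H + 1$. Hildebrand \cite{Hil20} then determined the optimal form of such estimates for general lifts. The four theorems below are his, and the purpose of this paper is to give them a short proof. Throughout, $a,b \in \Omega$ are arbitrary distinct points and $E = \exp d^H(a,b)$.

\begin{theorem} \label{thm:free}
Every non-degenerate convex lift of class $C^2$ satisfies
\[ d^R(a,b) \leq l^R(a,b) < \log\left(E + \sqrt{E^2-1}\right) < d^H(a,b) + \log 2.
\]
These inequalities are optimal.
\end{theorem}

Here and below, \emph{optimal} means the following. For each prescribed value of $d^H(a,b)$, the bound on $l^R(a,b)$ is approached arbitrarily closely by examples which satisfy the hypotheses and have $d^R(a,b) = l^R(a,b)$. Moreover, the gap in the last inequality tends to zero as $d^H(a,b) \to \infty$.

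A bound on the cubic form leads to a better estimate. For $\gamma > 0$ define $\mu > 1$ and $\kappa$ by
\[ \mu - \mu^{-1} = \gamma, \qquad \kappa = \log\frac{\mu+1}{\mu-1} - \frac{2\mu}{\mu^2+1}\log\frac{2\mu^2}{\mu^2-1},
\]
so that $\mu = \frac{\gamma}{2} + \sqrt{1 + \frac{\gamma^2}{4}}$. For $d > 0$ put
\begin{equation} \label{defU}
U(d) = \begin{cases} \frac{2\mu}{\mu^2+1}\log\frac{(\mu^2+1)(e^d-1)+2}{2}, & d \leq \log\frac{\mu^2+1}{\mu^2-1}, \\[1ex] \log\left(e^d + \sqrt{e^{2d}-1}\right) - \kappa, & d \geq \log\frac{\mu^2+1}{\mu^2-1}. \end{cases}
\end{equation}
In \cite{Hil20} the quantity $E + \sqrt{E^2-1}$ in the second branch is written as $\frac{\sqrt{E+1}+\sqrt{E-1}}{\sqrt{E+1}-\sqrt{E-1}}$.

\begin{theorem} \label{thm:upper}
Every non-degenerate convex lift of class $C^3$ which obeys \eqref{Cbound} with $\gamma > 0$ satisfies
\[ d^R(a,b) \leq l^R(a,b) < U(d^H(a,b)) < d^H(a,b) + \log 2 - \kappa.
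\]
These inequalities are optimal for every $\gamma$.
\end{theorem}

For asymptotic lifts there are also estimates from below.

\begin{theorem} \label{thm:lower}
If the lift in Theorem \ref{thm:upper} is asymptotic to $\partial K_\Omega$, then
\[ l^R(a,b) > \frac{2\mu}{\mu^2+1}\log\frac{(\mu^2+1)E + \mu^2-1}{2\mu^2} > \frac{2\mu}{\mu^2+1}\left(d^H(a,b) - \log\frac{2\mu^2}{\mu^2+1}\right).
\]
These inequalities are optimal for every $\gamma$.
\end{theorem}

\begin{theorem} \label{thm:geodesic}
Under the hypotheses of Theorem \ref{thm:lower},
\[ \mu^{-1}d^H(a,b) \leq d^R(a,b) \leq \mu\, d^H(a,b).
\]
\end{theorem}

The bound on the cubic form of affine spheres quoted above gives the following consequence, also stated in \cite{Hil20}.

\begin{corollary} \label{cor:Blaschke}
For $n \geq 2$ the Blaschke metric satisfies the inequalities of Theorems \ref{thm:upper}--\ref{thm:geodesic} with $\mu = \sqrt n$. \qed
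\end{corollary}

The examples which prove optimality in \cite{Hil20} have $n = 1$. We extend them to every dimension. They are not affine spheres, and we make no claim of optimality in Corollary \ref{cor:Blaschke}.

\medskip

In \cite{Hil20}, Theorem \ref{thm:upper} is derived from a Bellman function of three variables, given by four different expressions. This function is verified by lengthy computations and then maximized over the initial states. A further argument extends non-asymptotic lifts to asymptotic ones, and Theorem \ref{thm:lower} requires another Bellman function. We replace these steps by one scalar identity, Lemma \ref{lem:length}, and a choice of the point at which to cut the segment.

Several ingredients come from earlier work. The parametrization of a chord and the formula for its metric are due to Tholozan \cite{Tho}. The pointwise bounds in Lemma \ref{lem:pq} are \cite[Lemmas 4.1, 4.2]{Hil20}; we reprove them with the same auxiliary functions, using convexity in place of comparison of differential equations. The ratios $p,q$ introduced below appear, with these bounds, in \cite[Section 3]{Hil19}, and their reciprocals serve as coordinates in \cite{Hil20}. The extremal curves are those found in \cite{Hil20}. Finally, the Bellman function of \cite[Section 3]{Hil20} equals $\arsinh\sqrt z$ in our notation, so our proof of the inequalities in Theorem \ref{thm:free} is a condensed form of the one given there. The new observation is that the variable $z$ also settles the much harder Theorems \ref{thm:upper} and \ref{thm:lower}, provided it is run from both ends of the segment.

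\medskip

Section \ref{sec:strategy} introduces $z$ and derives the formula for the length on which everything rests. Sections \ref{sec:free} and \ref{sec:upper} treat the upper bounds, without and with condition \eqref{Cbound}. The lower bounds are the subject of Section \ref{sec:lower}.

\section{Proof strategy: a cross-ratio as parameter} \label{sec:strategy}

Let $f$ be a non-degenerate convex lift of class $C^2$. In the two-dimensional subspace over the line through $a$ and $b$, choose coordinates in which the section of $K_\Omega$ is $\mathbb R_+^2$. The lift of the chord through $a,b$ then takes the form
\[ f(t) = (f_1(t),f_2(t)) = e^{\alpha(t)}(e^t,e^{-t}), \qquad t \in \mathbb R,
\]
and $t$ is the Hilbert arc length. We may assume that the parameters of $a,b$ satisfy $t_a < t_b$.

Put $x = \dot\alpha$. Differentiating twice gives $\ddot f = 2x\dot f + (\dot x + 1 - x^2)f$. By \eqref{structure}, the vector field $X = \partial_t$ therefore satisfies
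\begin{equation} \label{metric}
\nabla_XX = 2xX, \qquad y^2 := h(X,X) = \dot x + 1 - x^2,
\end{equation}
where we take $y > 0$. Let $s$ be the Riemannian arc length on the chord, so that $ds = y\,dt$, and denote $d/ds$ by a prime. We shall work with the ratios
\[ p = \frac{f_1'}{f_1} = \frac{1+x}{y}, \qquad q = -\frac{f_2'}{f_2} = \frac{1-x}{y}.
\]
By \emph{reversal} we mean exchanging $f_1$ with $f_2$ and $a$ with $b$. It changes the signs of $t,s,x$ and exchanges $p$ with $q$.

All our pointwise bounds come from the following fact.

\begin{lemma} \label{lem:concave}
Let $\beta \in C^2(\mathbb R)$ and $Q = \ddot\beta + 1 - \dot\beta^2$.
\begin{itemize}
\item[(i)] If $Q \geq 0$ on $\mathbb R$, then $\dot\beta \leq 1$. If $Q > 0$ on $\mathbb R$, then $\dot\beta < 1$.
\item[(ii)] If $Q \leq 0$ on $\mathbb R$ and $t + \beta(t) \to +\infty$ as $t \to +\infty$, then $\dot\beta \geq 1$.
\end{itemize}
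\end{lemma}

\begin{proof}
Regard $u = e^{t-\beta}$ as a function of $r = e^{2t} \in (0,\infty)$. Then
\[ \frac{du}{dr} = \frac{u}{2r}(1-\dot\beta), \qquad \frac{d^2u}{dr^2} = -\frac{u}{4r^2}\,Q.
\]
In case (i), $u$ is positive and concave on $(0,\infty)$, so its derivative is nowhere negative. If $Q > 0$, the derivative is strictly decreasing and hence nowhere zero. In case (ii), $u$ is convex and $u/r = e^{-t-\beta} \to 0$ as $r \to \infty$, so its derivative is nowhere positive.
\end{proof}

Taking $\beta = \alpha$ gives $x < 1$, and reversal gives $x > -1$. Thus $p,q > 0$.

For $t \geq t_a$ we now define
\[ z(t) = \tfrac12(1+x(t))\left(e^{2(t-t_a)} - 1\right).
\]
Up to sign, this is a cross-ratio of the lines spanned by $(0,1)$, $f(t_a)$, $f(t)$ and $\dot f(t)$.

\begin{lemma} \label{lem:length}
The function $z$ vanishes at $a$ and satisfies
\begin{equation} \label{zeq}
z' = p(1+z) + z/p.
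\end{equation}
Consequently, let $m \in [a,b]$, let $x_m$ be the value of $x$ at $m$, and put $d_1 = d^H(a,m)$, $d_2 = d^H(m,b)$ and
\[ z_1 = \tfrac12(1+x_m)(e^{2d_1}-1), \qquad z_2 = \tfrac12(1-x_m)(e^{2d_2}-1).
\]
Then
\begin{equation} \label{length}
l^R(a,b) = \int_0^{z_1}\frac{dz}{p(1+z)+z/p} + \int_0^{z_2}\frac{dz}{q(1+z)+z/q}.
\end{equation}
In the first integral $[a,m]$ is parametrized by $z$. In the second, $[m,b]$ is parametrized by the image of $z$ under reversal, which vanishes at $b$.
\end{lemma}

\begin{proof}
By \eqref{metric} we have $\dot x = y^2 - (1+x)(1-x)$, and by the definition of $z$ we have $(1+x)e^{2(t-t_a)} = 1 + x + 2z$. Hence
\[ \dot z = \frac{\dot x\,z}{1+x} + 1 + x + 2z = \frac{y^2z}{1+x} + (1+x)(1+z).
\]
Dividing by $y$ gives \eqref{zeq}. In particular $z' > 0$, so $z$ is a parameter on $[a,m]$ and the first integral equals $l^R(a,m)$. By reversal the second equals $l^R(m,b)$.
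\end{proof}

The integrands in \eqref{length} involve the lift only through $p$ and $q$, and we shall estimate them pointwise. The limits of integration involve the lift only through $x_m$, which we shall eliminate by the choice of $m$.

\section{Proof of Theorem \ref{thm:free}} \label{sec:free}

Take $m = b$. Then $z_2 = 0$, and $z_1 < E^2-1$ because $x_m < 1$. Since $p(1+z) + z/p \geq 2\sqrt{z(1+z)}$, formula \eqref{length} gives
\[ l^R(a,b) < \int_0^{E^2-1}\frac{dz}{2\sqrt{z(1+z)}} = \arsinh\sqrt{E^2-1} = \log\left(E+\sqrt{E^2-1}\right).
\]
The right-hand side is smaller than $\log 2E$, and the difference tends to zero as $E \to \infty$. The inequality $d^R \leq l^R$ holds by the definition of $d^R$.

For fixed $d > 0$, the function \eqref{defU} tends to $\log(e^d + \sqrt{e^{2d}-1})$ as $\gamma \to \infty$, because $\kappa \to 0$. Optimality therefore follows from the optimality in Theorem \ref{thm:upper}, which is proved in the next section. \qed

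\section{Proof of Theorem \ref{thm:upper}} \label{sec:upper}

From now on $f$ is of class $C^3$ and satisfies \eqref{Cbound}. Define a continuous function $c$ on the chord by $C(X,X,X) = 2cy^3$. It changes sign under reversal, and \eqref{Cbound} applied to $\pm X$ gives $|c| \leq \gamma$. By \eqref{metric} we have $C(X,X,X) = 2y\dot y - 4xy^2$, that is,
\begin{equation} \label{ydot}
\dot y = 2xy + cy^2.
\end{equation}
In the parameter $s$, the equation $\ddot f = 2x\dot f + y^2f$ thus becomes $f'' = f - cf'$. Its first component reads
\begin{equation} \label{peq}
p' = 1 - cp - p^2.
\end{equation}

\begin{lemma} \label{lem:pq}
On the whole chord $p,q \geq \mu^{-1}$. If $f$ is asymptotic to $\partial K_\Omega$, then also $p,q \leq \mu$.
\end{lemma}

\begin{proof}
By reversal it is enough to consider $q$. Let $\beta = \alpha + \nu s$ with a constant $\nu$. Then $\dot\beta = x + \nu y$, and \eqref{metric}, \eqref{ydot} give
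\[ 1 - \dot\beta = (q-\nu)y, \qquad \ddot\beta + 1 - \dot\beta^2 = (1 + c\nu - \nu^2)y^2.
\]
For $\nu = \mu^{-1}$ we have $1 + c\nu - \nu^2 \geq 1 - \gamma\mu^{-1} - \mu^{-2} = 0$, so $q \geq \mu^{-1}$ by Lemma \ref{lem:concave}(i).

For $\nu = \mu$ we have $1 + c\nu - \nu^2 \leq 1 + \gamma\mu - \mu^2 = 0$. If $f$ is asymptotic, then $f_1 \to \infty$ as $t \to +\infty$, because $f_2$ is decreasing. Hence $t + \beta = \log f_1 + \mu s \to +\infty$, and $q \leq \mu$ by Lemma \ref{lem:concave}(ii).
\end{proof}

\emph{The upper bound.} For $z \geq 0$, the minimum of $p(1+z) + z/p$ over $p \geq \mu^{-1}$ is attained only at
\[ p_*(z) = \max\left(\mu^{-1},\sqrt{z/(1+z)}\right).
\]
With $z_* = 1/(\mu^2-1)$, its value is
\[ g(z) = \begin{cases} \mu^{-1}\left(1 + (\mu^2+1)z\right), & z \leq z_*, \\ 2\sqrt{z(1+z)}, & z \geq z_*. \end{cases}
\]
Since $g$ is positive and increasing, the function $\Phi(z) = \int_0^z d\zeta/g(\zeta)$ is concave.

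Let $m$ be the Hilbert midpoint of $[a,b]$. Then $e^{2d_1} = e^{2d_2} = E$, and so $z_1 + z_2 = E-1$, whatever the value of $x_m$. Lemmas \ref{lem:length} and \ref{lem:pq} give
\begin{equation} \label{main}
l^R(a,b) \leq \Phi(z_1) + \Phi(z_2) \leq 2\Phi\left(\frac{E-1}{2}\right).
\end{equation}
Integrating $1/g$, we find
\[ 2\Phi(z) = \begin{cases} \frac{2\mu}{\mu^2+1}\log\left(1+(\mu^2+1)z\right), & z \leq z_*, \\[1ex] 2\Phi(z_*) + \arcosh(1+2z) - \arcosh(1+2z_*), & z \geq z_*. \end{cases}
\]
Here
\[ 1 + 2z_* = \frac{\mu^2+1}{\mu^2-1}, \quad \arcosh(1+2z_*) = \log\frac{\mu+1}{\mu-1}, \quad 1 + (\mu^2+1)z_* = \frac{2\mu^2}{\mu^2-1}.
\]
Therefore $2\Phi\left(\frac{e^d-1}{2}\right) = U(d)$, and \eqref{main} says that $l^R(a,b) \leq U(d^H(a,b))$.

\medskip

\emph{Strictness.} Suppose that $p = p_*(z)$ on an interval. Where $z < z_*$ we have $p \equiv \mu^{-1}$. Where $z > z_*$ we have $p^2 = z/(1+z)$ and, by \eqref{zeq}, $z' = 2p(1+z)$, whence $p' = 1/(1+z) = 1-p^2$. Thus \eqref{peq} holds with
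\begin{equation} \label{extremal}
c = \gamma \quad \mbox{where } z < z_*, \qquad c = 0 \quad \mbox{where } z > z_*.
\end{equation}
Equality in \eqref{main} would force $p = p_*(z)$ on $[a,m]$. As $c$ is continuous and $z$ increases from $0$, \eqref{extremal} would then give $c \equiv \gamma$ on $[a,m]$. By reversal we would have $c \equiv -\gamma$ on $[m,b]$, a contradiction at $m$.

\medskip

\emph{The last inequality.} Since $p_*(z) < 1$, comparison with $p = 1$ gives $g(z) < 1+2z$. Hence $\frac{d}{dd}U(d) = e^d/g\left(\frac{e^d-1}{2}\right) > 1$. So $U(d) - d$ is strictly increasing, and by \eqref{defU} its limit at infinity is $\log 2 - \kappa$.

\medskip

\emph{Optimality.} The examples are obtained by prescribing one half of the segment and reflecting it.

\begin{lemma} \label{lem:examples}
Let $L > 0$, and let $c: [-L/2,0] \to [-\gamma,\gamma]$ be a step function. Let $(p,z)$ be a continuous, piecewise $C^1$ solution of \eqref{zeq}, \eqref{peq} on this interval with $z(-L/2) = 0$ and $p(-L/2) = p_0 \in [\mu^{-1},\mu]$. Then for $n = 1$ there are smooth asymptotic non-degenerate convex lifts satisfying \eqref{Cbound}, and points $a,b$, such that $\exp d^H(a,b) = 1 + 2z(0)$ and $l^R(a,b)$ is arbitrarily close to $L$.
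\end{lemma}

\begin{proof}
Choose a smooth odd function $\tilde c: \mathbb R \to [-\gamma,\gamma]$ which equals $p_0^{-1} - p_0$ for $s \leq -L/2$ and is close to $c$ in $L^1(-L/2,0)$. Let $\tilde p$ be the solution of \eqref{peq} with coefficient $\tilde c$ which equals $p_0$ for $s \leq -L/2$. The right-hand side of \eqref{peq} is nonnegative at $p = \mu^{-1}$ and nonpositive at $p = \mu$. Hence $\tilde p$ exists on $\mathbb R$ and takes values in $[\mu^{-1},\mu]$. Put
\[ F(s) = \exp\int_0^s\tilde p, \qquad f(s) = (F(s),F(-s)).
\]
Then $F'' = F - \tilde cF'$, and since $\tilde c$ is odd, also $f'' = f - \tilde cf'$. The map $s \mapsto t = \frac12\log(f_1/f_2)$ has derivative $\frac12(\tilde p(s) + \tilde p(-s)) \in [\mu^{-1},\mu]$, and $F(s) \to \infty$ as $s \to +\infty$. So $f$ is a smooth asymptotic lift into $\mathbb R_+^2$. By \eqref{structure} its metric is $ds^2$ and its cubic form is $2\tilde c\,ds^3$, so \eqref{Cbound} holds.

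Let $a,m,b$ be the points $s = -L/2,\,0,\,L/2$, so that $l^R(a,b) = L$. By symmetry, $m$ is the Hilbert midpoint and $x_m = 0$. Hence $\exp d^H(a,b) = 1 + 2z_1$, where $z_1$ is the value at $s = 0$ of the solution of \eqref{zeq} with coefficient $\tilde p$ that vanishes at $-L/2$. By Gronwall's inequality, $z_1 \to z(0)$ as $\tilde c \to c$ in $L^1$. Finally, move $b$ so that $\exp d^H(a,b)$ equals $1 + 2z(0)$ exactly. Since $ds/dt \leq \mu$, the resulting change in $l^R(a,b)$ tends to zero.
\end{proof}

Given $d > 0$, put $L = U(d)$, and on $[-L/2,0]$ define
\[ z(s) = \Phi^{-1}(s + L/2), \qquad p = p_*(z).
\]
Then $z' = g(z)$, which is \eqref{zeq}, and \eqref{peq} holds with the step function \eqref{extremal}. Moreover, $1 + 2z(0) = e^d$. Lemma \ref{lem:examples} provides lifts with $d^H(a,b) = d$ and $l^R(a,b)$ arbitrarily close to $U(d)$. As $d^R = l^R$ for $n = 1$, Theorem \ref{thm:upper} is proved. \qed

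\begin{remark} \label{rem:dimension}
A warped product carries the examples of Lemma \ref{lem:examples} to any dimension $n$. Let $f(s)$ be one of these curves, with $f'' = f - cf'$, and put
\[ \hat f(s,w) = (\rho f(s),w), \qquad w \in \mathbb R^{n-1}, \quad \rho = \sqrt{1+|w|^2}.
\]
Let $N$ be the function on the open quadrant which is homogeneous of degree one and equals $1$ on the curve. It is concave because the curve is convex. The image of $\hat f$ is the closed hypersurface $N(v)^2 - |w|^2 = 1$. So $\hat f$ is an asymptotic lift into the proper convex cone $|w| < N(v)$, whose section by $w = 0$ is the quadrant. Writing partial derivatives as subscripts and putting $G = \hat f - \sum_i w_i\hat f_i = (f/\rho,0)$, we have
\[ \hat f_{ss} = \rho^2G - c\hat f_s, \qquad \hat f_{si} = \frac{\rho_i}{\rho}\hat f_s, \qquad \hat f_{ij} = \rho\rho_{ij}G.
\]
Thus $h = \rho^2ds^2 + \rho\sum_{i,j}\rho_{ij}\,dw_i\,dw_j$ is positive definite and independent of $c$. The function $c$ enters $\nabla$ only through the term $-c\,\partial_s$ in $\nabla_{\partial_s}\partial_s$. For $c = 0$ these equations describe a hyperboloid, which has $C = 0$, so in general $C = 2c\rho^2ds^3$. Since $\rho \geq 1$, condition \eqref{Cbound} holds with the same $\gamma$. On the chord $w = 0$ the values of $d^H$ and $l^R$ are those of the curve, and $d^R = l^R$ there because $h \geq ds^2$. All optimality statements in this paper therefore hold for each fixed $n$.
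\end{remark}

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:geodesic}} \label{sec:lower}

Now let $f$ be asymptotic to $\partial K_\Omega$, so that $p,q \in [\mu^{-1},\mu]$ by Lemma \ref{lem:pq}. Put
\[ \Lambda = \mu + \mu^{-1}, \qquad \theta = \frac{\Lambda}{2\mu} = \frac{\mu^2+1}{2\mu^2} \in (0,1).
\]
For $z \geq 0$ we have
\[ p(1+z) + z/p = p + (p + p^{-1})z \leq \mu + \Lambda z,
\]
with equality only if $p = \mu$, and likewise for $q$. Hence \eqref{length} gives, for any $m$,
\[ \exp\left(\Lambda\, l^R(a,b)\right) \geq (1 + 2\theta z_1)(1 + 2\theta z_2).
\]

If $x$ has a zero on $[a,b]$, let $m$ be such a zero. Otherwise let $m = b$ if $x > 0$ on $[a,b]$, and $m = a$ if $x < 0$ there. In each case $2z_i \geq e^{2d_i} - 1$ for $i = 1,2$. By the Cauchy--Schwarz inequality,
\[ \exp\left(\Lambda\, l^R(a,b)\right) \geq \left(1 - \theta + \theta e^{2d_1}\right)\left(1 - \theta + \theta e^{2d_2}\right) \geq (1 - \theta + \theta E)^2.
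\]
Thus $l^R(a,b) \geq \frac{2}{\Lambda}\log(1 - \theta + \theta E)$, which is the first bound in Theorem \ref{thm:lower}.

Equality would require $d_1 = d_2$, as well as $p \equiv \mu$ on $[a,m]$ and $q \equiv \mu$ on $[m,b]$. By \eqref{peq} and reversal, $c$ would equal $-\gamma$ on the first half and $\gamma$ on the second, contradicting its continuity. The second inequality of the theorem amounts to $1 - \theta + \theta E > \theta E$, and the ratio of the two sides tends to $1$ as $E \to \infty$.

For optimality, let $d > 0$ and $L = \frac{2}{\Lambda}\log(1 - \theta + \theta e^d)$. The functions
\[ c \equiv -\gamma, \qquad p \equiv \mu, \qquad z(s) = \frac{\mu}{\Lambda}\left(e^{\Lambda(s+L/2)} - 1\right)
\]
solve \eqref{zeq}, \eqref{peq} on $[-L/2,0]$, with $z(-L/2) = 0$ and $1 + 2z(0) = e^d$. Lemma \ref{lem:examples} provides the required lifts, and Theorem \ref{thm:lower} is proved. \qed

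\medskip

It remains to prove Theorem \ref{thm:geodesic}. On every chord we have $y = 2/(p+q) \in [\mu^{-1},\mu]$. Since $y$ is the Riemannian norm of the Hilbert unit vector $\partial_t$, the Riemannian and Hilbert norms of any tangent vector differ by a factor of at most $\mu$. The distance $d^R$ is the infimum of the Riemannian lengths of paths, and it is classical that $d^H$ is the infimum of their lengths in the Hilbert norm (see, e.g., \cite{PT}). Hence $\mu^{-1}d^H \leq d^R \leq \mu\, d^H$. \qed

\end{document}
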